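# The spectral gap of the ferromagnetic XXZ chain of arbitrary spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** For spin 1/2, a domain wall does not change the spectral gap of the ferromagnetic XXZ chain. We prove that no other spin has this property. For every spin $J\ge1$, every anisotropy $\Delta>1$ and every magnetization, the first excitation above a kink ground state is a simple isolated eigenvalue lying strictly below the magnon gap $2J(1-\Delta^{-1})$. We also prove that the gap equals $J$ times the gap of an explicit Jacobi matrix, up to an error bounded uniformly in $J$ and in the magnetization. These results decide two conjectures of Koma, Nachtergaele and Starr. Both proofs rest on an exact representation of the gap as the ground state energy of a chain with one mobile defect.

## 1 Introduction

This paper concerns the effect of a domain wall on the spectral gap of the infinite ferromagnetic XXZ chain. Koma and Nachtergaele [1] showed that for spin 1/2 there is no effect: the gap is $1-\Delta^{-1}$ in every ground state representation. We treat all higher spins, for which the quantum group symmetry used in [1] is absent. The results are collected in Theorem 1, which closes this section.

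Let $J\in\{\frac12,1,\frac32,\dots\}$ and $\Delta=\cosh\eta$ with $\eta>0$. The Hamiltonian is $H=\sum_{x\in\mathbb Z}h_{x,x+1}$, where

$$
h_{x,x+1}=J^2-S^3_xS^3_{x+1}-\Delta^{-1}(S^1_xS^1_{x+1}+S^2_xS^2_{x+1})+J\tanh\eta\,(S^3_x-S^3_{x+1}). \tag{1.1}
$$

The last term telescopes and serves to make each $h_{x,x+1}$ non-negative.

The pure ground states are the two fully polarized states, the kinks and the antikinks [2, 3, 4]. Above the polarized states the gap is

$$
\gamma_\uparrow=2J(1-\Delta^{-1}),
$$

see [5]. Antikinks are mirror images of kinks, so we discuss only kinks, which point down at $-\infty$ and up at $+\infty$. Their GNS space splits into sectors $\mathcal H_M$, $M\in\mathbb Z$, according to the value of $\sum_x(S^3_x-J\,\mathrm{sgn}(x-\frac12))$. The object of study is

$$
\gamma_{J,M}=\inf\big(\operatorname{spec}(H|_{\mathcal H_M})\setminus\{0\}\big).
$$

Koma, Nachtergaele and Starr [5] proved that $\gamma_{J,M}>0$. On the basis of numerical and asymptotic evidence they proposed the following two conjectures.

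The first [5, Conjecture 2.4] says that, for all $\Delta>1$, $\gamma_{J,M}$ is an isolated eigenvalue if $J\ge\frac32$, or if $J=1$ and $M$ is even. For $J=1$ and $M$ odd it says that $\gamma_{J,M}$ is the bottom of a branch of continuous spectrum. Mulherkar, Nachtergaele, Sims and Starr [6] obtained the isolated eigenvalue near the Ising limit by perturbation theory, for which $\Delta>18J^{5/2}$ suffices. Their result does not cover $J=1$ with $M$ odd.

The second [5, Conjecture 2.5] involves the Jacobi matrix

$$
(A_rf)_x=\frac{2\cosh^2\eta(x-r)}{\cosh\eta(x-1-r)\,\cosh\eta(x+1-r)}\,f_x-\Delta^{-1}(f_{x-1}+f_{x+1}) \tag{1.2}
$$

on $\ell^2(\mathbb Z)$, which describes spin waves around a classical kink centered at $r\in\mathbb R$. Put $\gamma_\infty(r)=\inf(\operatorname{spec}A_r\setminus\{0\})$, and let $r=r(M/J)$ be the unique solution of

$$
\sum_x\big(\tanh\eta(x-r)-\mathrm{sgn}(x-\tfrac12)\big)=M/J. \tag{1.3}
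$$

The conjecture is that $\gamma_{J,M}/J\to\gamma_\infty(r)$ as $J\to\infty$ with $M/J$ fixed. Caputo and Martinelli [7] proved that $\gamma_{J,M}/J$ stays between two positive constants. Michoel and Nachtergaele [8] proved convergence to spin wave theory in a grand-canonical setting, with a pinning field needed for convergence of the spectrum. They point out that this does not prove the conjecture.

Our approach is to factor $H=Q^*Q$ and find an operator $K$ with $KQ=QH$. This is the idea behind the Witten Laplacian on one-forms [9] and the Bochner identities for jump processes [10]. For birth and death chains such an intertwining is known to give the gap exactly [11], and we show that it does so here. A factorization by Schwinger bosons was used in [12] to compute the gap of a single cluster in another model.

**Theorem 1.** *Let $\Delta>1$.*

*(a) For every $J\ge1$ and every $M\in\mathbb Z$, $\gamma_{J,M}$ is a simple isolated eigenvalue of $H|_{\mathcal H_M}$, and*

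$$
\gamma_{J,M}<2J(1-\Delta^{-1}). \tag{1.4}
$$

*(b) There is a constant $C$, depending only on $\Delta$, such that for all $J$ and all $M\in\mathbb Z$*

$$
\big|\gamma_{J,M}-J\,\gamma_\infty(r(M/J))\big|\le C. \tag{1.5}
$$

Part (a) proves Conjecture 2.4 of [5] wherever it predicts an isolated eigenvalue, and disproves it for $J=1$ and $M$ odd. Part (b) proves Conjecture 2.5 with rate $O(1/J)$.

## 2 The kink ground states and the essential spectrum

Put $n=2J$ and $m=n-1$. We place two boson modes $a_x,b_x$ at each site and set $S_x^+=a_x^*b_x$ and $S^3_x=\frac12(a_x^*a_x-b_x^*b_x)$. Define

$$
Q_x=\alpha\,a_xb_{x+1}-\beta\,b_xa_{x+1},\qquad \alpha=\frac{e^{\eta/2}}{\sqrt{2\Delta}},\quad \beta=\frac{e^{-\eta/2}}{\sqrt{2\Delta}}. \tag{2.1}
$$

Note that $\alpha^2+\beta^2=1$, $\alpha^2-\beta^2=\tanh\eta$ and $2\alpha\beta=\Delta^{-1}$. Hence $h_{x,x+1}=Q_x^*Q_x$ when every site holds $n$ bosons. We use the formula $H=\sum_xQ_x^*Q_x$ also when the number $n_y$ of bosons at $y$ is lowered to $m$ at finitely many sites.

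An orthonormal basis is labelled by the configurations $\omega_y=a_y^*a_y\in\{0,\dots,n_y\}$ with $\omega_y=0$ far to the left and $\omega_y=n$ far to the right. The *charge* of $\omega$ is $\sum_y(\omega_y-n1_{y>0})$. We need two kinds of sectors:

- $\mathcal H_M$ has $n_y=n$ for all $y$, and charge $M$.
- $\mathcal H_M^x$ has $n_x=n_{x+1}=m$, $n_y=n$ elsewhere, and charge $M-1$.

Thus $Q_x$ maps $\mathcal H_M$ to $\mathcal H^x_M$. The off-diagonal matrix elements of $H$ are non-positive.

Call a bond *active* unless its two sites are both fully down or both fully up, and let $b(\omega)$ be the number of active bonds. The column of $H$ at $\omega$ has $\ell^1$ norm $O(b(\omega))$, and a non-zero matrix element changes $b$ by at most 2. Therefore $\|H^k\psi\|\le C_\psi^{k+1}k!$ for finitely supported $\psi$. By Nelson's analytic vector theorem [13] these vectors form a core. On $\bigoplus_M\mathcal H_M$ the closure is the GNS Hamiltonian. The form domain contains every $\psi$ with $\sum_\omega (1+b(\omega))|\psi(\omega)|^2<\infty$.

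It is convenient to view site $y$ as the symmetric subspace of $n_y$ spins $\sigma_i=\pm\frac12$, which we call *qubits*. Then $a_y$ and $b_y$ act as $\sqrt{n_y}\langle\uparrow|$ and $\sqrt{n_y}\langle\downarrow|$ on any one of them. For $J\ge1$ we write $p_y=\omega_y/n_y$. The expectation of $p_y-\frac12$ equals that of any qubit at $y$.

Give each qubit a real *label* $\ell_i$, depending only on its site $y$, with $\ell_i-\eta y$ bounded. The corresponding *labelled vector* in a sector has amplitudes proportional to $\exp\sum_i\ell_i\sigma_i$. This makes sense because ratios of amplitudes are finite products. Its normalized square is the product measure with $\operatorname{Prob}(\sigma_i=\frac12)=e^{\ell_i}/(2\cosh\ell_i)$, conditioned on the charge. In this measure the number of qubits whose sign differs from $\mathrm{sgn}(y-\frac12)$ has all moments. In particular, labelled vectors belong to the form domain.

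Let $u$ be a labelled vector, choose qubits $i$ at $y$ and $k$ at $y+1$, and put $d=\ell_k-\ell_i$. The total squared amplitude of $(\sigma_i,\sigma_k)=(\mp\frac12,\pm\frac12)$ has the form $e^{\pm d}Z$. We call $Z$ the *weight* of the bond in $u$. Then

$$
\langle u,(p_{y+1}-p_y)u\rangle=2Z\sinh d,\qquad \Delta\|Q_yu\|^2=2n_yn_{y+1}Z\sinh^2\frac{\eta-d}2. \tag{2.2}
$$

The labels $\ell_i=\eta y$ give vectors annihilated by every $Q_y$. After normalization these are the kink ground state $\Omega\in\mathcal H_M$ of [2, 3] and its analogue $\Omega^x\in\mathcal H^x_M$.

**Proposition 2.** *The essential spectrum of $H|_{\mathcal H_M}$ is contained in $[\gamma_\uparrow,\infty)$.*

**Proof.** Constants in this proof may depend on $J$ and $\Delta$. We have $J^2-\mathbf S_x\cdot\mathbf S_{x+1}\ge0$, and $J^2-S_x^3S^3_{x+1}\ge J$ on an active bond. This gives the usual comparison with the Ising chain,

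$$
\sum_{y<x}h_{y,y+1}\ge\tfrac12\gamma_\uparrow b_{<x}-J\omega_x,\qquad \sum_{y\ge x}h_{y,y+1}\ge\tfrac12\gamma_\uparrow b_{>x}-J(n-\omega_x), \tag{2.3}
$$

where $b_{<x}$ and $b_{>x}$ count the active bonds on the two sides of $x$. In particular $H\ge\frac12\gamma_\uparrow b-Jn$.

Let $B(\omega)$ be the set of midpoints of active bonds. Put $g_x=(\operatorname{dist}(x,B)-1)_+$ if $\min B<x<\max B$, and $g_x=0$ otherwise. Add one more component $g_*=b^2$. Let $|g|$ be the Euclidean norm of the resulting vector, and set $f_i=g_i/|g|$ for $i\in\mathbb Z\cup\{*\}$.

Where $g_x>0$, both bonds at $x$ are inactive. So $\omega_x\in\{0,n\}$, and one application of $H$ does not change $\omega_x$. If $\omega_x=0$ then $b_{<x}\ge2$, and if $\omega_x=n$ then $b_{>x}\ge2$. By (2.3) and $h_{y,y+1}\geq0$,

$$
\langle f_x\psi,(H-\gamma_\uparrow)f_x\psi\rangle\ge0 .
$$

Also $(\frac12\gamma_\uparrow b-Jn-\gamma_\uparrow)f_*^2\ge-C|g|^{-2}$, since the bracket is negative only for bounded $b$.

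It remains to bound the localization error. If $d_i$ are the distances between consecutive points of $B$, then $\sum d_i^3\le C|g|^2$. Since $b\le|g|^{1/2}$, Hölder's inequality gives $\operatorname{diam}B\le C|g|$. A transition $\omega\to\omega'$ of $H$ moves $B$ by at most 1 in Hausdorff distance, so each $g_x$ changes by at most 1. Therefore $|g(\omega)-g(\omega')|^2\le C|g(\omega)|$, and $|f(\omega)-f(\omega')|^2\le C/|g(\omega)|$. It follows that

$$
\sum_i\langle f_i\psi,Hf_i\psi\rangle-\langle\psi,H\psi\rangle
=-\tfrac12\sum_{\omega,\omega'}H_{\omega\omega'}|f(\omega)-f(\omega')|^2\,\overline{\psi(\omega)}\psi(\omega')
\le C\langle\psi,b|g|^{-1}\psi\rangle .
$$

Altogether $H\ge\gamma_\uparrow-C|g|^{-1/2}$. At fixed charge, only finitely many configurations have $|g|$ below a given bound. So $|g|^{-1/2}$ is a compact operator, and the min-max principle finishes the proof. ∎

## 3 The gap as a ground state energy

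On $\mathcal H_M^x$ the boson commutation relations give

$$
[Q_x,Q_x^*]=n+\tanh\eta\,(S_x^3-S^3_{x+1}),\qquad [Q_{x-1},Q_x^*]=-\frac{T_x}{2\Delta},
$$

where $T_x=a^*_{x+1}a_{x-1}+b^*_{x+1}b_{x-1}$ maps $\mathcal H^x_M$ to $\mathcal H_M^{x-1}$. Moreover $[Q_x,Q_y^*]=0$ for $|x-y|\ge2$, and all the $Q_x$ commute with each other.

Define $K$ on $\bigoplus_x\mathcal H_M^x$ by

$$
(Ku)_x=\big(H+n+\tanh\eta\,(S_x^3-S_{x+1}^3)\big)u_x-\frac1{2\Delta}\big(T_x^*u_{x-1}+T_{x+1}u_{x+1}\big). \tag{3.1}
$$

It describes a pair of adjacent spins $J-\frac12$ moving through the chain. With $Q\psi=(Q_x\psi)_x$, the commutators show that

$$
KQ\psi=QH\psi \tag{3.2}
$$

for finitely supported $\psi$. The operator $K$ is bounded below, and finitely supported vectors are analytic for it by the argument given for $H$.

**Proposition 3.** *For all $J$ and $M$,*

$$
\gamma_{J,M}=\inf\operatorname{spec}K .
$$

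*If $J\ge1$ and $\gamma_{J,M}$ is an eigenvalue of $H|_{\mathcal H_M}$, then it is simple.*

**Proof.** Write $\gamma=\gamma_{J,M}$. By (3.2), $\langle Q\psi,K^kQ\psi\rangle=\langle\psi,H^{k+1}\psi\rangle$ for finitely supported $\psi$. These moments are at most $C^{k+1}k!$, so they determine the spectral measures:

$$
d\nu^K_{Q\psi}(\lambda)=\lambda\,d\nu^H_\psi(\lambda). \tag{3.3}
$$

Since $\|Q\psi\|^2=\langle\psi,H\psi\rangle$, this identity extends to the form domain of $H$. It shows that $\inf\operatorname{spec}K\le\gamma$, and that every $\nu^K_{Q\psi}$ is supported in $[\gamma,\infty)$.

For the opposite inequality we use positivity. The off-diagonal elements of $K$ are non-positive, so replacing $u$ by $|u|$ does not increase the quadratic form. By the Beurling–Deny criterion [13], $e^{-tK}$ preserves positivity.

Let $N_x=\sum_{y\le x}\omega_y$. The vector $N_x\Omega$ is in the form domain. A transition across a bond other than $(x,x+1)$ leaves $N_x$ unchanged, so $Q_yN_x\Omega=0$ for $y\ne x$. For $y=x$ we get $\alpha a_xb_{x+1}\Omega$, a positive multiple of $\Omega^x$. Hence every basis vector $e$ of $\mathcal H_M^x$ satisfies $0\le e\le C_e\,QN_x\Omega$ componentwise. It follows that

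$$
\langle e,e^{-tK}e\rangle\le C_e^2\,\|QN_x\Omega\|^2e^{-\gamma t}\qquad(t\ge0).
$$

Thus the spectral measure of every basis vector lies in $[\gamma,\infty)$, and $K\ge\gamma$.

By (3.3), $Q$ maps $\ker(H-\gamma)$ injectively into $\ker(K-\gamma)$. If $u\ne0$ lies in the latter space, so does $|u|$. For $J\ge1$ the matrix $K$ is irreducible, so the eigenvalue equation forces $|u|>0$ everywhere. A space in which no non-zero vector has a vanishing component has dimension at most one. ∎

To put the form of $K$ in a useful shape, we regard $u_x$ and $u_{x-1}$ as states of the same qubits. There are $m$ qubits at each of $x-1,x,x+1$, and one *mobile* qubit $\sigma_*$, which belongs to site $x-1$ in $u_x$ and to site $x+1$ in $u_{x-1}$. Then $\langle u_{x-1},T_xu_x\rangle=n\langle u_{x-1},u_x\rangle$. Consequently $\Delta\langle u,(K-\gamma_\uparrow)u\rangle$ equals

$$
W(u)=\sum_x\Big[\Delta\langle u_x,Hu_x\rangle-m\sinh\eta\,\langle u_x,(p_{x+1}-p_x)u_x\rangle+\frac n2\|u_x-u_{x-1}\|^2\Big]. \tag{3.4}
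$$

For $J=\frac12$ the middle term is absent, so $W\ge0$, which is the lower bound of [1]. For $J\ge1$ the middle term attracts the defect to the kink.

## 4 The bound state

By Propositions 2 and 3, Theorem 1(a) reduces to the following statement.

**Proposition 4.** *For $J\ge1$, $\Delta>1$ and $M\in\mathbb Z$ one has $\inf\operatorname{spec}K<\gamma_\uparrow$.*

The proof has two ingredients:

1) It suffices to find a family $(u_x)$, bounded in norm but not necessarily square summable, for which the three series in (3.4) converge absolutely and $W(u)<0$.

2) Such a family is obtained by shifting the labels of $\Omega^x$ by $\pm\eta/n$ on the two sides of the defect. For $J=1$ a further local factor is needed.

The first point is the familiar mechanism of binding in one dimension [14]. With $\phi_x=(1-|x|/L)_+$ we have

$$
\|\phi_xu_x-\phi_{x-1}u_{x-1}\|\le\|u_x-u_{x-1}\|+|\phi_x-\phi_{x-1}|\,\|u_{x-1}\| ,
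$$

and $\sum_x|\phi_x-\phi_{x-1}|^2=2/L$. So $W(\phi u)<0$ for large $L$.

For the second point put $s=\eta/n$. Let $u_x\in\mathcal H_M^x$ be the labelled vector whose labels at site $y$ are

$$
\eta y+s\quad(y<x),\qquad \eta y\quad(y=x,x+1),\qquad \eta y-s\quad(y>x+1). \tag{4.1}
$$

This exponential tilt is modelled on Gärtner's transformation for the exclusion process [15]. We fix the normalizations by $\|u_0\|=1$ and

$$
u_x=e^{\Lambda_x}u_{x-1},\qquad \Lambda_x=s\sum\nolimits'\sigma_i-2ms\,\sigma_*, \tag{4.2}
$$

where $\sum'$ runs over the $2m$ non-mobile qubits at $x\pm1$.

In the product measure belonging to (4.1), the probability of charge $M-1$ is bounded below uniformly in $x$, because this charge is reached by flipping a bounded number of qubits near the origin. So in the state $u_x$, with probability $1-O(e^{-2\eta|x|})$, all qubits within distance 2 of $x$ are parallel. On such configurations $\Lambda_x=0$. Hence $\|u_x\|/\|u_{x-1}\|=1+O(e^{-2\eta|x|})$, the norms are bounded, and all terms of (3.4) decay exponentially.

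The qubits outside $\{x-1,x,x+1\}$ determine the total spin of those inside. By (4.2), $u_x$ and $u_{x-1}$ are both of the form

$$
F_x\cdot\exp\sum_{\text{inside}}(\ell_i-\eta x)\sigma_i, \tag{4.3}
$$

with the same function $F_x$ of the outside qubits. Define a linear functional on Laurent polynomials in $\zeta$ by letting $\langle\zeta^{2k}\rangle_x$ be the sum of $F_x^2$ over the outside configurations that leave total spin $k$ inside. It is non-negative on polynomials with non-negative coefficients.

Summing the squared amplitude over a qubit with relative label $\ell$ produces the factor

$$
[\ell]=e^{\ell}\zeta+e^{-\ell}\zeta^{-1}.
$$

For example, $\|u_x\|^2=\langle[-ms]^{m+1}[0]^m[\eta]^m\rangle_x$. The weight of a bond is obtained by deleting the two factors belonging to its chosen qubits.

### 4.1 Proof that $W<0$ for $J\ge3/2$

Let $Z_x^-$, $Z_x^0$, $Z_x^+$ be the weights in $u_x$ of the bonds $(x-1,x)$, $(x,x+1)$, $(x+1,x+2)$. The label differences on these bonds are $ms$, $\eta$, $ms$. By (2.2), the first two terms in (3.4) equal

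$$
2nm\sinh^2(s/2)\,(Z_x^-+Z_x^+)-2m\sinh^2\eta\;Z^0_x .
$$

For the third term we use $(A-B)^2\le\frac12(A^2-B^2)\log(A/B)$ for $A,B>0$. The expectation of $\Lambda_x$ is that of $ms(p_{x+1}-p_{x-1})$ in $u_x$, and that of $-ms(p_{x+1}-p_{x-1})$ in $u_{x-1}$. So (2.2) gives

$$
\|u_x-u_{x-1}\|^2\le ms\big[\sinh\eta\,(Z_x^0+Z^0_{x-1})+\sinh(ms)\,(Z_x^-+Z^+_{x-1})\big].
$$

Now $Z_x^-+Z_{x-1}^+=\langle[0]^{m-1}X\rangle_x$ and $Z_x^0+Z^0_{x-1}=\langle[0]^{m-1}Y\rangle_x$, where

$$
X=[-ms]^m[\eta]^m+[-\eta]^m[ms]^m,\qquad Y=[-ms]^{m+1}[\eta]^{m-1}+[-\eta]^{m-1}[ms]^{m+1}.
$$

Summing over $x$ we obtain

$$
W(u)\le2m\sum_x\big\langle[0]^{m-1}(\kappa_1X-\kappa_2Y)\big\rangle_x, \tag{4.4}
$$

with

$$
\kappa_1=n\sinh^2(s/2)+\tfrac\eta4\sinh ms,\qquad \kappa_2=\tfrac12\sinh\eta\,(\sinh\eta-\tfrac\eta2).
$$

Since $4\sinh^2(s/2)<s\sinh s$, we have $\kappa_1<\frac\eta4(\sinh s+\sinh ms)$. Therefore

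$$
\frac{\kappa_2}{\kappa_1}>R:=\frac{\cosh(\eta/2)}{\cosh(\eta/2-s)}\Big(\frac{2\sinh\eta}\eta-1\Big).
$$

For $m\ge2$ there is at least one factor $[0]$ in (4.4). The next lemma then gives $W(u)\le4m(R\kappa_1-\kappa_2)\sum_xZ^0_x<0$, as required.

**Lemma 5.** *For $m\ge2$, $s>0$ and $\eta=(m+1)s$, all coefficients of $[0](RY-X)$ are non-negative.*

**Proof.** Let $X_j,Y_j$ be the coefficients of $\zeta^{2j}$. They are even in $j$, so it is enough to show

$$
X_j\le RY_j\quad(1\le j\le m),\qquad X_0+X_1\le R(Y_0+Y_1). \tag{4.5}
$$

*The coefficients.* Put $c_k=\cosh ks$, $\theta=(2m+1)s$, $\chi=\cosh\theta$ and $z=\zeta^2$. Let

$$
G=[-\theta/2][\theta/2]=z+2\chi+z^{-1},\qquad G^m=\sum_j\Gamma_jz^j .
$$

With $\partial=z\,d/dz$ one checks that

$$
m[\pm\theta/2]^2G^{m-1}=z^{-1}(m+\partial)G^m+e^{\pm\theta}\partial G^m .
$$

The labels in $X$ and $Y$ are $\pm\theta/2$, shifted by $s/2$ in the first summand and by $-s/2$ in the second. These shifts multiply the coefficient of $z^j$ by $e^{\pm js}$. Hence

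$$
X_j=2c_j\Gamma_j,\qquad mY_j=2(m+j+1)c_j\Gamma_{j+1}+2j\,c_{2m+1-j}\Gamma_j. \tag{4.6}
$$

The identity $G\,\partial G^m=m(\partial G)G^m$ gives the recursion

$$
(m-j)\Gamma_j=2(j+1)\chi\,\Gamma_{j+1}+(m+j+2)\Gamma_{j+2}. \tag{4.7}
$$

*Bounds on $R$.* The second factor of $R$ is at least $1+\eta^2/3$. The first factor equals $c_1(1+\tanh s\,\tanh\frac{(m-1)s}2)$. For $m\ge3$ we use $\tanh^2s\ge s^2/(1+s^2)$. For $m=2$ the first factor is $2c_1-1\ge1+s^2$. Thus

$$
R\ge c_1(1+s^2+\eta^2/3)\quad(m\ge3),\qquad R\ge1+s^2+\eta^2/3\quad(m\ge2). \tag{4.8}
$$

*The first inequality in (4.5).* For $j=m$, (4.6) gives $Y_m\ge X_m$. Let $1\le j<m$, and put

$$
t=\frac jm,\qquad t'=\frac{j+1}m,\qquad \rho_j=\frac{(m+j+1)\Gamma_{j+1}}{(m-j)\Gamma_j}.
$$

The polynomial $z^mG^m$ has only real roots, so $\rho_j$ is non-increasing in $j$ by Newton's inequalities. With (4.7) this gives $(1+t')/\rho_j\le2t'\chi+(1-t')\rho_j$. Hence $\rho_j\ge\rho(t')$, where $\rho(t)$ is the positive root of

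$$
(1-t)\rho^2+2t\chi\rho=1+t. \tag{4.9}
$$

This root satisfies $(1-t)\rho(t)+t\chi=(1+t^2\sinh^2\theta)^{1/2}$. From $2js\le t\theta\le\operatorname{arsinh}(t\sinh\theta)$ we get

$$
t\sinh\theta\,\tanh js\le(1+t^2\sinh^2\theta)^{1/2}-1 .
$$

Therefore, by (4.6),

$$
\frac{Y_j}{X_j}=(1-t)\rho_j+t\chi-t\sinh\theta\,\tanh js\ \ge\ 1-(1-t)\big(\rho(t)-\rho(t')\big). \tag{4.10}
$$

Write $\rho(t)=e^{-\lambda(t)}$ and $v=\chi-1$. Equation (4.9) reads $t^{-1}\sinh\lambda=\chi-\cosh\lambda$. So $\lambda$ increases with $t$, while $t^{-1}\sinh\lambda$ decreases and is at most $v$. With $y=j^{-1}\sinh\lambda(t)$ this means $y\le v/m$ and $\sinh\lambda(t')\le(j+1)y$.

The function $\tau(y)=e^{-\operatorname{arsinh}y}$ is convex and decreasing, and $\tau(2y)\ge\tau(y)^2$. Hence

$$
\rho(t)-\rho(t')\le\tau(jy)-\tau((j+1)y)\le\tau(y)-\tau(y)^2\le\min\Big\{\frac14,\frac{2y}{2+3y}\Big\}.
$$

The last bound follows from $\tau-\tau^2=2y/(\tau^{-1}+\tau^{-2})$ and $\tau^{-1}\ge1+y$. Inserting this in (4.10) and using $t\ge1/m$, we find

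$$
\frac{X_j}{Y_j}-1\le\min\Big\{\frac13,\ \frac{2(m-1)v}{2m^2+(m+2)v}\Big\}.
$$

If $\eta\ge1$, this is at most $R-1$ by (4.8). If $\eta<1$, then $\theta<2$ and $v<3$. Comparing power series gives $\theta^2/2\ge6v/(6+v)$, so (4.8) yields

$$
R-1\ge\frac{4(m^2+2m+4)}{(2m+1)^2}\,\frac v{6+v}.
$$

It remains to check that

$$
(m-1)(2m+1)^2(6+v)\le2(m^2+2m+4)\big(2m^2+(m+2)v\big)\qquad(0\le v\le3).
$$

Both sides are affine in $v$. Their difference is $4m^2(m-2)^2+18m+6$ at $v=0$, and $m^2(4m^2-22m+40)+75m+57$ at $v=3$. Both values are positive.

*The second inequality in (4.5).* By (4.6) and (4.7),

$$
\tfrac m2\big[R(Y_0+Y_1)-X_0-X_1\big]=P\,\Gamma_1+(m+2)(Rc_1-1)\Gamma_2, \tag{4.11}
$$

where $P=R(m+1+c_{2m})-2c_{2m+1}-mc_1$.

Let $m\ge3$. Put $w=2ms$ and $\xi=(m^2+2m+4)/(12m^2)$, so that $s^2+\eta^2/3=\xi w^2$. By (4.8) and $\tanh s\le s$,

$$
P/c_1\ge\xi w^2(m+1+\cosh w)-(\cosh w-1)-\frac wm\sinh w .
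$$

On the right, the coefficients of $w^2$, $w^4$ and $w^6$ are

$$
\frac{(m+2)(m-2)^2}{12m^2},\qquad-\frac{m-2}{12m^2},\qquad\frac1{720}\Big(\frac32-\frac1m+\frac{10}{m^2}\Big)\ge\frac1{720}.
$$

These three terms have a non-negative sum, because the discriminant condition reduces to $m^2(m+2)\ge15$. For $k\ge4$ the coefficient of $w^{2k}/(2k)!$ is $2k(2k-1)\xi-1-2k/m$, which is positive since $\xi\ge\frac1{12}+\frac1{6m}$. So $P\ge0$, and (4.11) is non-negative.

Let $m=2$. Then $\Gamma_1=4c_5$ and $\Gamma_2=1$, so we need $c_5P+Rc_1-1\ge0$. Put $\varepsilon=c_1-1$. Since $(2k+1)(4^k-1)\le9^k$ for $k\geq1$, we have $\sinh(3s)/(3s)-1\ge c_2-c_1$. Hence

$$
R\ge(1+2\varepsilon)(1+6\varepsilon+4\varepsilon^2)\ge1+8\varepsilon+16\varepsilon^2 .
$$

The Chebyshev formulas read

$$
c_4=1+16\varepsilon+40\varepsilon^2+32\varepsilon^3+8\varepsilon^4,\qquad c_5=1+25\varepsilon+100\varepsilon^2+140\varepsilon^3+80\varepsilon^4+16\varepsilon^5 .
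$$

They give $P\ge-4\varepsilon(1-8\varepsilon)$ and $c_5(1-8\varepsilon)\le1+17\varepsilon-100\varepsilon^2<2$. So $c_5P\ge-8\varepsilon$, whereas $Rc_1-1\ge9\varepsilon$. ∎

### 4.2 Proof that $W<0$ for $J=1$

Now $m=1$ and $s=\eta/2$. We modify $u_x$ by multiplying it by $c=\cosh s$ whenever the qubits at $x$ and $x+1$ are antiparallel. The bounds on norms and decay are unaffected, and only the bonds $(x-1,x)$ and $(x+1,x+2)$ contribute to $\langle u_x,Hu_x\rangle$. So $W(u)$ is the sum over $x$ of the three quantities

$$
\begin{aligned}
w^{(1)}_x&=\|u_x-u_{x-1}\|^2,\\
w^{(2)}_x&=\Delta\|Q_{x-1}u_x\|^2+\Delta\|Q_xu_{x-1}\|^2,\\
w^{(3)}_x&=-\tfrac12\sinh\eta\,\big[\langle u_x,(p_{x+1}-p_x)u_x\rangle+\langle u_{x-1},(p_x-p_{x-1})u_{x-1}\rangle\big].
\end{aligned}
$$

There are four inside qubits, which we list in the order $x-1$, $x$, $x+1$, mobile. By (4.3) the amplitudes are as follows. Reversing all arrows replaces $s$ by $-s$.

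| | ↓↑↑↑ | ↑↓↑↑ | ↑↑↓↑ | ↑↑↑↓ | ↑↑↓↓ | ↑↓↑↓ | ↑↓↓↑ |
|---|---|---|---|---|---|---|---|
| $u_x/F_x$ | $e^{s}$ | $c$ | $ce^{-2s}$ | $e^{s}$ | $ce^{-s}$ | $ce^{s}$ | $e^{-2s}$ |
| $u_{x-1}/F_x$ | $ce^{2s}$ | $c$ | $e^{-s}$ | $e^{-s}$ | $e^{-2s}$ | $ce^{-s}$ | $ce^{-s}$ |

Each term of $w_x^{(2)}$ is the sum of $(e^su(\uparrow\downarrow)-e^{-s}u(\downarrow\uparrow))^2$ over the remaining qubits, where the arrows refer to the two non-mobile qubits of the bond. We use $ce^{\pm s}-1=\pm e^{\pm s}\sinh s$ and $2c^2=\Delta+1$. For each value of the inside spin, the contributions in units of $F_x^2\sinh^2s$ are:

| inside spin | $w^{(1)}$ | $w^{(2)}$ | $w^{(3)}$ | sum |
|---|---|---|---|---|
| $0$ | $8\Delta+4$ | $8\Delta^2-4$ | $-4(\Delta+1)^2$ | $4(\Delta^2-1)$ |
| $\pm1$ | $4\Delta^2+2$ | $2\Delta$ | $-2\Delta(\Delta+1)^2$ | $-2(\Delta^3-1)$ |

Inside spin $\pm2$ contributes nothing. Since $2\sinh^2s=\Delta-1$,

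$$
W(u)=(\Delta-1)^2\big[2(\Delta+1)I_0-(\Delta^2+\Delta+1)I_1\big], \tag{4.12}
$$

where $I_0=\sum_x\langle1\rangle_x$ and $I_1=\sum_x\langle\zeta^2+\zeta^{-2}\rangle_x>0$. We show that

$$
2I_0\le\Delta I_1 . \tag{4.13}
$$

Then (4.12) gives $W(u)\le-(\Delta-1)^2I_1<0$.

The outside qubits carry the labels $\eta y$ with $y\in(\mathbb Z+\frac12)\setminus\{x\pm\frac12\}$, two qubits for each $y$. Adding two qubits at each of the missing points turns $F_x$ into a kink ground state $\Omega'$ of a spin-1 chain on $\mathbb Z+\frac12$. The normalization of $\Omega'$ does not depend on $x$. Indeed, both $F_x$ and $F_{x+1}$ lead to the vector obtained from the unmodified $u_x$ by giving its two central qubits the label $\eta(x+\frac12)$.

Let $N_0$ and $N_{00}$ be the unnormalized expectations in $\Omega'$ of the number of sites with $S^3=0$, and of the number of neighboring pairs of such sites. Counting the bonds with two zeros, and those with exactly one zero, gives

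$$
N_{00}=4I_0,\qquad 2N_0-2N_{00}=4\Delta I_1 .
$$

Thus (4.13) says that $N_0\ge2N_{00}$.

Consider windows of three consecutive sites. A site at relative position $k\in\{-1,0,1\}$ has weight $e^{\pm2\eta k}$ if $S^3=\pm1$, and weight 2 if $S^3=0$. Let $V_l\ge0$ be the total outside weight for window spin of absolute value $l$, summed over all windows, and put $E=2\cosh2\eta>2$. We can count zeros at the middle site of a window, or average over its two end sites. This gives

$$
N_0=(2E^2+4)V_0+4EV_1+2V_2=(2E+8)V_0+(2E+4)V_1+EV_2 .
$$

Eliminating $V_2$ yields $N_0=2(E^2+2E+4)V_0+4(E+1)V_1$. Averaging over the two bonds of a window gives $N_{00}=8V_0+2EV_1$. Hence

$$
N_0-2N_{00}=(2E^2+4E-8)V_0+4V_1\ge0 .
$$

This proves (4.13), and completes the proofs of Proposition 4 and Theorem 1(a). ∎

## 5 The gap for large spin

In this section all constants depend on $\Delta$ only. We may assume $J\ge1$, since $J=\frac12$ is covered by enlarging $C$. By translation invariance we may also assume $0\le r<1$. Write $\bar p=1-p$, and let

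$$
p_y^*=\tfrac12\big(1+\tanh\eta(y-r)\big)
$$

be the classical profile. By (1.3), every configuration in $\mathcal H_M^x$ satisfies

$$
\Big|\sum_y(p_y-p^*_y)\Big|\le\frac1n. \tag{5.1}
$$

The Jacobi matrix has a factorization parallel to that of $H$. With $q_x=\cosh\eta(x-r)$ we have $A_r=D^*D$, where

$$
(Df)_x=\Delta^{-1/2}\big(\sqrt{q_{x+1}/q_x}\,f_{x+1}-\sqrt{q_x/q_{x+1}}\,f_x\big).
$$

The solutions of $D^*\phi=0$ are the multiples of $\sqrt{q_xq_{x+1}}$, so $D^*$ has no kernel in $\ell^2$. Hence $\gamma_\infty(r)=\inf\operatorname{spec}DD^*$. With $\Phi(p,p')=\sqrt{pp'}+\sqrt{\bar p\bar p'}$, a direct computation gives, for real $\phi$,

$$
J\langle\phi,DD^*\phi\rangle=n\sum_x\Big[\big(1-\tanh\eta\,(p^*_{x+1}-p^*_x)\big)\phi_x^2-\Delta^{-1}\Phi(p^*_{x-1},p^*_{x+1})\,\phi_{x-1}\phi_x\Big]. \tag{5.2}
$$

To compare $K$ with (5.2) we need only the one-point functions of low-energy states.

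**Lemma 6.** *Let $\psi\in\mathcal H_M^x$ be a unit vector in the form domain, with energy $\mathcal E=\langle\psi,H\psi\rangle$. Then, for all $y$,*

$$
\big|\langle\psi,p_y\psi\rangle-p^*_y\big|\le C\,\frac{1+\sqrt{\mathcal E}}n .
$$

**Proof.** Put $\epsilon=(1+\sqrt{\mathcal E})/n$. We may assume that $\psi$ is finitely supported and non-negative, and that $\mathcal E\le n^2$. Expectations and probabilities refer to $\psi^2$. Define

$$
f_y^+=\alpha^2p_y\bar p_{y+1},\qquad f_y^-=\beta^2\bar p_yp_{y+1},\qquad j_y=f_y^+-f_y^- .
$$

The current $j_y$ vanishes at $p=p^*$. Since $\sum_y(p_{y+1}-p_y)=1$,

$$
\sum_yf_y^-=\beta^2+e^{-2\eta}\sum_yf^+_y. \tag{5.3}
$$

*Step 1: currents are small.* When $f_y^+(\omega)>0$, let $\omega^y$ be obtained from $\omega$ by moving one unit from $y$ to $y+1$. Put $U^+(y,\omega)=f_y^+(\omega)^{1/2}\psi(\omega)$ and $U^-(y,\omega)=f_y^-(\omega^y)^{1/2}\psi(\omega^y)$. By (2.1),

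$$
\mathcal E=\sum_{y,\omega}n_yn_{y+1}(U^+-U^-)^2 ,
$$

so $\|U^+-U^-\|\le2\sqrt{\mathcal E}/n\le2$. By (5.3), $\|U^-\|\le\beta+e^{-\eta}\|U^+\|$. Together these give $\|U^\pm\|\le C$.

Suppose that $|\varphi_y(\omega)|\le C$ and $|\varphi_y(\omega)-\varphi_y(\omega^y)|\le C/n$. Then

$$
\Big|\Big\langle\sum_y\varphi_yj_y\Big\rangle\Big|=\Big|\sum_{y,\omega}\big[\varphi_y(\omega)(U^+)^2-\varphi_y(\omega^y)(U^-)^2\big]\Big|\le C\|U^+-U^-\|+\frac Cn\le C\epsilon. \tag{5.4}
$$

*Step 2: the kink is near the origin.* Apply (5.4) with $\varphi_y=j_y$, and then with $\varphi_y=\min\{1,(\sum_zj_z)_+\}$. By Markov's inequality, outside an event of probability $C\epsilon$ we have

$$
\sup_y|j_y|<\tfrac14\tanh\eta,\qquad\sum_yj_y<1. \tag{5.5}
$$

If $p_y\ge\frac12>p_{y+1}$, then $j_y\ge\frac14\tanh\eta$. So (5.5) implies that $\{y:p_y\ge\frac12\}$ is a half-line $\{y>y_0\}$. Consequently $p_y\le2f_y^+/\alpha^2$ for $y<y_0$, and $\bar p_{y+1}\le2f_y^+/\alpha^2$ for $y>y_0$.

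By (5.3) and (5.5), $\sum_yf_y^+\le C$. Hence $\sum_y|p_y-1_{y>y_0}|\le C$, and (5.1) gives $|y_0|<L$ for an integer $L=L(\Delta)$. We take $L$ so large that also $p^*_{-L}\le\frac18$ and $p^*_L\ge\frac78$.

*Step 3: the currents determine the profile.* Put $\delta=p-p^*$ and $\tilde p=\frac12(p+p^*)$. Since $j_y$ is quadratic in $p$, we have exactly $j_y=\lambda_y^+\delta_y-\lambda^-_y\delta_{y+1}$, where

$$
\lambda_y^+=\tfrac12-\tanh\eta\,(\tilde p_{y+1}-\tfrac12),\qquad\lambda_y^-=\tfrac12+\tanh\eta\,(\tilde p_y-\tfrac12).
$$

These numbers lie in $[\beta^2,\alpha^2]$. Define the linear map $\mathcal L_p:\ell^1\to\ell^1\oplus\mathbb R$ by

$$
\mathcal L_p\,g=\Big((\lambda^+_yg_y-\lambda_y^-g_{y+1})_y,\ \sum_yg_y\Big).
$$

Let $\mathcal C$ be the set of profiles with $p_y\le\frac34$ for $y\le-L$ and $p_y\ge\frac14$ for $y\ge L$. On $\mathcal C$ the ratios $\lambda_y^+/\lambda^-_y$ for $y\ge L$, and $\lambda_y^-/\lambda^+_y$ for $y<-L$, are bounded by a constant smaller than 1.

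So the recursion $\lambda^+_yg_y-\lambda_y^-g_{y+1}=k_y$, solved outward from $g_0=0$, gives $\|g\|_1\le C\|k\|_1$. The homogeneous solution with $g_0=1$ is positive, and its sum lies between 1 and $C$. Thus $\mathcal L_p$ is invertible on $\mathcal C$, with $\|\mathcal L_p^{-1}\|\le C$. By the resolvent identity, $\|\mathcal L_p^{-1}-\mathcal L_{p'}^{-1}\|\le C\|p-p'\|_\infty$ there. With (5.1) we obtain, on $\mathcal C$,

$$
\delta_y=\sum_zG_{yz}(p)\,j_z+O(1/n),
$$

where the $G_{yz}$ are uniformly bounded and uniformly Lipschitz for $\|\cdot\|_\infty$.

Let $d(p)$ be the $\|\cdot\|_\infty$ distance from $p$ to the set of profiles with $p_y\le\frac12$ for $y\le-L$ and $p_y\ge\frac12$ for $y\ge L$. The function $\vartheta=(1-4d)_+$ is Lipschitz, vanishes outside $\mathcal C$, and equals 1 when (5.5) holds. So (5.4) applies to $\varphi_z=\vartheta G_{yz}$ and gives $|\langle\vartheta\delta_y\rangle|\le C\epsilon$. Step 2 gives $|\langle(1-\vartheta)\delta_y\rangle|\le C\epsilon$. ∎

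Two properties of $\Phi$ will be used. It is concave on $[0,1]^2$, and its partial derivatives are bounded by $e^{2\eta}$ at every interior point with

$$
p'\bar p=e^{4\eta}\,p\,\bar p'. \tag{5.6}
$$

The point $(p^*_{x-1},p^*_{x+1})$ satisfies (5.6).

### 5.1 Proof that $J\gamma_\infty-C$ is a lower bound

Let $u$ be finitely supported. Write $u_x=\phi_x\psi_x$ with $\phi_x\ge0$ and $\|\psi_x\|=1$. Let $\mathcal E_x$ be the energy of $\psi_x$, and put $p^x_y=\langle\psi_x,p_y\psi_x\rangle$. The Schwarz inequality gives

$$
|\langle\psi_{x-1},T_x\psi_x\rangle|\le\|a_{x+1}\psi_{x-1}\|\,\|a_{x-1}\psi_x\|+\|b_{x+1}\psi_{x-1}\|\,\|b_{x-1}\psi_x\|=n\,\Phi(p^x_{x-1},p^{x-1}_{x+1}). \tag{5.7}
$$

We bound $\Phi$ by its tangent plane at $(p^*_{x-1},p^*_{x+1})$. By Lemma 6, the right side of (5.7) is then at most

$$
n\,\Phi(p^*_{x-1},p^*_{x+1})+C\big(1+\sqrt{\mathcal E_{x-1}}+\sqrt{\mathcal E_x}\big).
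$$

Lemma 6 also shows that $m(p^x_{x+1}-p^x_x)$ differs from $n(p^*_{x+1}-p^*_x)$ by at most $C(1+\sqrt{\mathcal E_x})$. Inserting both bounds in (3.1) and comparing with (5.2), we find

$$
\langle u,Ku\rangle\ge J\langle\phi,DD^*\phi\rangle+\sum_x\phi_x^2\mathcal E_x-C\|\phi\|\Big(\sum_x\phi_x^2\mathcal E_x\Big)^{1/2}-C\|\phi\|^2 .
$$

Completing the square gives $\langle u,Ku\rangle\ge(J\gamma_\infty(r)-C)\|u\|^2$. The lower bound follows from Proposition 3. ∎

### 5.2 Proof that $J\gamma_\infty+C$ is an upper bound

Take $u_x=\phi_x\Omega^x$ with $\phi$ real and finitely supported. Then $\mathcal E_x=0$, and Lemma 6 gives $|p_y^x-p_y^*|\le C/n$.

The vectors $\Omega^{x-1}$ and $\Omega^x$ differ only in normalization and in the label of the mobile qubit, which is $\eta(x+1)$ in the first and $\eta(x-1)$ in the second. Once the value of that qubit is fixed, they are positive multiples of each other. Hence

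$$
\langle\Omega^{x-1},T_x\Omega^x\rangle=n\,\Phi(p^x_{x-1},p^{x-1}_{x+1}),
$$

and the point $(p^x_{x-1},p^{x-1}_{x+1})$ satisfies (5.6). Using the tangent planes of $\Phi$ at this point and at $(p^*_{x-1},p^*_{x+1})$, we see that the two values of $\Phi$ differ by at most $C/n$.

So $\langle u,Ku\rangle$ is a tridiagonal form in $\phi$ whose entries differ from those of (5.2) by at most $C$. This gives

$$
\langle u,Ku\rangle\le J\langle\phi,DD^*\phi\rangle+C\|\phi\|^2 .
$$

Taking the infimum over normalized $\phi$ and applying Proposition 3 yields $\gamma_{J,M}\le J\gamma_\infty(r)+C$. This completes the proof of Theorem 1. ∎
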